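\documentclass[12pt, a4paper, leqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title{\bf Nonlinear equations on real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a compact real algebraic set of dimension $n$, every nonsingular continuous solution of $r$ polynomial equations of degree at most $d$ is a uniform limit of polynomial solutions, provided that the leading forms are constant and have rank at least $r(5d)^{3n+2}$. We also determine which continuous maps into a real complete intersection of large dimension can be approximated by regular maps.
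\end{abstract}

\section{Introduction}\label{sec:1}

Consider a system of equations
\begin{equation}\label{system}
P_1(x,y)=\cdots=P_r(x,y)=0,
\end{equation}
where the $P_i$ are polynomials in $y=(y_1,\ldots,y_N)$ whose coefficients are functions on a real algebraic variety $X$. If the system has a continuous solution, does it have a solution that is as algebraic as its coefficients? Can every continuous solution be approximated by such solutions?

For linear equations the first question was raised by Fefferman and Koll\'ar \cite{FK}. Kucharz and Kurdyka \cite{KK} showed that, on a nonsingular surface, a continuously solvable linear equation with continuous rational data has a continuous rational solution. Koll\'ar and Nowak \cite{KN} gave a counterexample in dimension three. The difficulty there lies at the points where the equation degenerates. Nonlinear equations are difficult even without such points. Already for constant coefficients, the second question asks for a Stone--Weierstrass theorem for maps into an arbitrary real algebraic set.

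In this paper we answer both questions for nonsingular solutions of equations in many variables. The degrees of the equations, the dimension of $X$ and the singularities of $X$ are arbitrary.

\begin{convention}
Real algebraic varieties are affine in the sense of \cite{BCR}, and topological notions refer to the Euclidean topology. Throughout, $X$ is compact of dimension $n\geq1$, the polynomial $P_i$ has degree $d_i$ in $y$, where $2\leq d_i\leq d$, and
\[
B=r(5d)^{3n+2}.
\]
The homogeneous part $F_i$ of $P_i$ of degree $d_i$ is called its \emph{leading form}.
\end{convention}

The following notion is modeled on the one used by Birch \cite{Bir}.

\begin{definition}
The \emph{rank} of forms $F_1,\ldots,F_r$ on $\C^N$ is the least codimension of a set $\{y\in\C^N\mid \nabla G(y)=0\}$, where $G=\sum\lambda_iF_i$, $\lambda\in\C^r\setminus\{0\}$, and the sum involves forms of one degree only. A solution $s\colon X\to\R^N$ of \eqref{system} is \emph{nonsingular} if the matrix $\partial_yP(x,s(x))$ has rank $r$ for all $x\in X$.
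\end{definition}

For instance, a single form that is nonsingular over $\C$ has rank $N$. Our main result, proved in Section~\ref{sec:3}, reads as follows.

\begin{theorem}\label{th-poly}
Let $X\subset\R^m$ be a compact algebraic set. Assume that the coefficients of \eqref{system} are polynomial functions on $X$, and that the leading forms have constant coefficients and rank at least $B$. Then every nonsingular continuous solution is a uniform limit of polynomial solutions.
\end{theorem}

Recall that a function is \emph{continuous rational} if it is continuous, and regular on a Zariski open dense subset. We obtain a nonlinear counterpart of \cite[Cor.~1.7]{KK} in every dimension.

\begin{corollary}\label{cor-rat}
Assume that the leading forms of \eqref{system} have constant coefficients and rank at least $B$, and let $s$ be a nonsingular continuous solution.
\begin{conditions}
\item If the coefficients are regular, then $s$ is a uniform limit of regular solutions.
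\item If $X$ is nonsingular and the coefficients are continuous rational, then $s$ is a uniform limit of continuous rational solutions.
\end{conditions}
\end{corollary}

Two special cases of Theorem~\ref{th-poly} deserve a separate statement.

\begin{corollary}\label{cor-maps}
Let $X\subset\R^m$ be a compact algebraic set.
\begin{conditions}
\item Let $Y\subset\R^N$ be the zero set of $r$ polynomials whose differentials are independent at each point of $Y$ and whose leading forms have rank at least $B$. Then the polynomial maps $X\to Y$ are dense in the space of all continuous maps.
\item Let $F$ be a real form of degree $d$ in $N\geq(5d)^{3n+2}$ variables that is nonsingular over $\C$ and takes a positive value. Then every strictly positive polynomial function on $X$ equals $F(g_1,\ldots,g_N)$ for some polynomial functions $g_i$.
\end{conditions}
\end{corollary}

For projective targets there is exactly one obstruction.

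\begin{theorem}\label{th-proj}
Let $Y\subset\PB^{N-1}(\R)$ be the real locus of a nonsingular complex complete intersection of dimension at least $B$, defined by $r$ real forms of degrees between $2$ and $d$. For a continuous map $f\colon X\to Y$, the following conditions are equivalent:
\begin{conditions}
\item The map $f$ can be approximated by regular maps.
\item The map $f$ is homotopic to a regular map.
\item The pullback by $f$ of the tautological line bundle admits an algebraic structure.
\end{conditions}
\end{theorem}

The equivalence of (a) and (b) is known for homogeneous targets, by Bochnak and Kucharz \cite{BK}, and for uniformly retract rational targets, by Banecki \cite{Ban}. Their proofs use rational parametrizations of the target. Since $B$ is polynomial in $d$, Theorem~\ref{th-proj} covers hypersurfaces that are not retract rational even over $\C$, by the logarithmic bound of Schreieder \cite{Sr}. When $X$ is a nonsingular curve, approximation theorems were proved by Benoist and Wittenberg \cite{BW} and, for all rationally connected targets, by Wu \cite{Wu}. Over function fields without real points, Beraldo \cite{Ber} has proved Lang's conjecture on the existence of zeros of forms in many variables. Our bound has the same shape as the Tsen--Lang bound $rd^n$ \cite{La}, but we do not claim that the exponent $3n+2$ is optimal.

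All the results above follow from one theorem, in which the leading forms may vary from point to point.

\begin{notation}\label{not-main}
Let $X\subset\PB^m(\R)$ be Zariski closed, let $V$ be its Zariski closure in $\PB^m(\C)$, and let $\tilde X\subset\SB^m$ be its preimage in the unit sphere. For $Z\subset\PB^m(\C)$, denote by $\hat Z\subset\C^{m+1}\setminus\{0\}$ the cone over $Z$. Put $Q=z_0^2+\cdots+z_m^2$, and let $A_k$ be the space of homogeneous elements of degree $k$ in $\R[z,Q^{-1}]$. Fix $\kappa\in\{0,1\}$ and integers $a_1,\ldots,a_r$, and let
\[
P_i(z,y)=\sum_{|\alpha|\leq d_i}c_{i\alpha}(z)y^\alpha,\qquad c_{i\alpha}\in A_{a_i-\kappa|\alpha|},
\]
where $c_{i\alpha}\in\R[z]$ if $|\alpha|=d_i$. A \emph{solution} is a map $s\colon\tilde X\to\R^N$ with $s(-z)=(-1)^\kappa s(z)$ and $P(z,s(z))=0$.
\end{notation}

\begin{theorem}\label{th-main}
With Notation~\ref{not-main}, assume that the forms $F_1(z,\cdot),\ldots,F_r(z,\cdot)$ have rank at least $B$ for every $z\in\hat V$. Then every nonsingular continuous solution is a uniform limit of solutions belonging to $A_\kappa^N$.
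\end{theorem}

In Section~\ref{sec:2} we continue the given solution over the nonreal points of $V$ as a continuous family of solutions depending polynomially on auxiliary variables. In Section~\ref{sec:3} we substitute high powers of suitable real forms for these variables and correct the result by Newton's method. The use of sections peaking on small cells is inspired by Donaldson \cite{Do}, and the gluing by dominant monomials by Viro's patchworking.

The first part of the next example illustrates the range of the results. The other parts show that the hypotheses cannot simply be dropped.

\begin{example}
(i) Let $0$ be a regular value of a polynomial $f$ of degree at most $2k$ on $\R^p$. The hypersurface $v_1^{2k}+\cdots+v_q^{2k}=f(u)$ has the same homotopy groups as $\{f\geq0\}$ in degrees below $q-1$. Corollary~\ref{cor-maps}(a) applies to it if $q\geq(10k)^{3n+2}$.

(ii) On the unit circle, $y_1^4+\cdots+y_N^4=x_1^2$ has a continuous solution but no rational one, as the orders at a zero of $x_1$ show. Thus singular solutions must be excluded, in contrast with \cite{KK}.

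(iii) On the unit circle, $(2+x_1)(y_1^2+\cdots+y_N^2)=1$ has no polynomial solution. Thus the rank matters at nonreal points as well.

(iv) Every polynomial map $\SB^n\to\SB^k$ is constant if $n\geq2^j>k$ for some $j$ \cite{Wo}. Thus the required rank must grow with $n$.
\end{example}

\section{Continuous families of solutions}\label{sec:2}

We keep Notation~\ref{not-main} and the hypothesis of Theorem~\ref{th-main}. Set
\[
M=3n+1,\qquad e=M+1,\qquad R=\sum_{i=1}^r\binom{M+ed_i}{M}.
\]
Since $(M+ed)/M\leq7d/4$ and $\binom{a}{M}\leq(2.8\,a/M)^M$, we have $R\leq r(5d)^M$. Hence
\begin{equation}\label{bound}
B\geq2R+3n+r.
\end{equation}

Let $t=(t_0,\ldots,t_M)$, and let $\A$ be the space of maps
\[
\phi(t)=\sum_{|\beta|=e}v_\beta t^\beta,\qquad v_\beta\in\C^N.
\]
Write $\beta_*=(e,0,\ldots,0)$, and let $\A_y\subset\A$ be the affine subspace given by $v_{\beta_*}=y$. Homogenize $P_i$ as $\mathcal P_i(z,y_0,y)=\sum c_{i\alpha}(z)y_0^{d_i-|\alpha|}y^\alpha$. For $z\in\hat V$ with $Q(z)\neq0$, and $u\in\C^N$, put
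\[
P[\phi]=\bigl(\mathcal P_i(z,t_0^e,\phi(t))\bigr)_i,\qquad
P'[\phi]u=\bigl(\partial_y\mathcal P_i(z,t_0^e,\phi(t))\,u\bigr)_i.
\]
These are $r$-tuples of forms in $t$, of degrees $ed_i$ and $e(d_i-1)$ respectively.

\begin{definition}
The map $\phi$ is \emph{free} at $z$ if $P'[\phi]$ maps $\C^N$ onto the space of all $r$-tuples of forms of degrees $e(d_i-1)$.
\end{definition}

Setting $t_0=0$ removes everything but the leading forms. So for every $z\in\hat V$ and every map $\psi(t_1,\ldots,t_M)$ homogeneous of degree $e$, we have analogous notions $F[\psi]$, $F'[\psi]$ and freeness. If $\phi$ is free, then so is $\phi|_{t_0=0}$.

Every monomial of degree $ed_i$ other than $t_0^{ed_i}$ is divisible by some $t^\beta$ with $\beta\neq\beta_*$. Therefore, if $P(z,y)=0$, the $R-r$ nontrivial equations $P[\phi]=0$ on $\A_y$ have independent differentials at every free $\phi$. The same holds for the equations $F[\psi]=0$.

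\begin{lemma}\label{lem-codim}
For fixed $z$, the maps that are not free form an algebraic subset of $\A$ of codimension at least $B-R+1$. The same holds for the maps $\psi$.
\end{lemma}

\begin{proof}
If $\phi$ is not free, then some nonzero linear functional $\lambda=(\lambda_{i\gamma})$ annihilates the image of $P'[\phi]$. The functionals form a projective space of dimension at most $R-1$. It therefore suffices to show that, for fixed $\lambda$, the zero set of the polynomial map $g(\phi)=\lambda\circ P'[\phi]\in\C^N$ has codimension at least $B$.

Let $k+1$ be the largest $d_i$ for which some $\lambda_{i\gamma}$ is nonzero. Then $g$ has degree at most $k$. Its part of degree $k$ is a sum, over the multisets $\{\beta^1,\ldots,\beta^k\}$, of positive multiples of
\begin{equation}\label{term}
\Gamma_G(v_{\beta^1},\ldots,v_{\beta^k}),\qquad
G=\sum_{d_i=k+1}\lambda_{i,\beta^1+\cdots+\beta^k}F_i,
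\end{equation}
where $\Gamma_G$ is the symmetric multilinear map with $\Gamma_G(y,\ldots,y)=\nabla G(y)$. At least one $G$ is nonzero.

Give the vectors $v_\beta$ generic, nearly equal, positive weights. The part of $g$ of highest weight is then a multiple of a single nonzero term \eqref{term}. Passing to initial forms, we see that the dimension of $\{g=0\}$ is at most that of the zero set of this term. The latter set is a cone, and it meets the diagonal subspace $\{\text{all }v_\beta\text{ equal}\}\cong\C^N$ in $\{\nabla G=0\}$. Hence its codimension is at least $B$. The proof for $\psi$ is identical.
\end{proof}

For $Q(z)\neq0$, let $\Delta_z$ be the set of $y\in\C^N$ such that the nonfree maps have codimension at most $R+2n$ in $\A_y$. Lemma~\ref{lem-codim} and \eqref{bound} give
\begin{equation}\label{delta}
\operatorname{codim}\Delta_z>n+r.
\end{equation}
The substitutions $t_j\mapsto\lambda t_j$, $j\geq1$, define a $\C^*$-action that preserves freeness and contracts $\A_y$ to the nonfree map $yt_0^e$. So the nonfree locus of $\A_y$ attains its dimension at that point. By semicontinuity of fiber dimension, the condition $y\in\Delta_z$ is Zariski closed in $(z,y)$.

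We need the following theorem of Hamm and L\^e \cite[Thm.~1.4, Cor.~3.2.2]{HL}. Let $T$ be a complex analytic space of pure dimension that is locally a complete intersection, and let $D\subset T$ be a closed analytic subset of codimension at least $c$. Then every point of $D$ has arbitrarily small neighborhoods $U$ such that the pair $(U,U\setminus D)$ is $(c-1)$-connected.

\begin{lemma}\label{lem-conn}
If $P(z,y)=0$ and $y\notin\Delta_z$, then the set of free $\phi\in\A_y$ with $P[\phi]=0$ is nonempty and $(2n-1)$-connected. For every $z\in\hat V$, the same is true of the set of free $\psi$ with $F[\psi]=0$.
\end{lemma}

\begin{proof}
Let $T=\{\phi\in\A_y\mid P[\phi]=0\}$, and let $D\subset T$ be the nonfree locus. The set $T$ contains $yt_0^e$, and each of its components has codimension at most $R-r$ in $\A_y$. The set $D$ has codimension at least $R+2n+1$ in $\A_y$. Thus every component of $T$ contains free maps, $T$ is a complete intersection, and $D$ has codimension at least $2n+1$ in $T$.

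Choose a neighborhood $U$ of $yt_0^e$ in $T$ such that $(U,U\setminus D)$ is $2n$-connected. The $\C^*$-action deforms any sphere of dimension at most $2n-1$ in $T\setminus D$ to a sphere in $U\setminus D$ that is contractible in $U$. This sphere is then contractible in $U\setminus D$. For the maps $\psi$, use Lemma~\ref{lem-codim}, \eqref{bound} and scalar multiplication.
\end{proof}

Let $Z\subset\PB^m(\C)$ be invariant under conjugation. By a \emph{section of degree $k$} over $Z$ we mean a continuous function $f$ on $\hat Z$, possibly vector valued, with $f(\lambda z)=\lambda^kf(z)$ and $f(\bar z)=\overline{f(z)}$. Estimates for sections are understood to hold at unit vectors $z$.

The function $h=|Q(z)|/|z|^2$ on $\PB^m(\C)$ is at most $1$, with equality exactly at the real points. Given $1/2<\theta_0<\theta_1<1$, we put
\[
Z_0=V\cap\{h\geq\theta_0\},\qquad Z_1=\cdots=Z_M=V\cap\{h\leq\theta_1\}.
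\]
For $J\subset\{0,\ldots,M\}$ we write $Z_J=\bigcap_{j\in J}Z_j$. For a multi-index $\gamma$ we write $J(\gamma)=\{j\mid\gamma_j>0\}$. The standard basis of $\C^r$ is denoted by $\ee_1,\ldots,\ee_r$.

\begin{lemma}\label{lem-hol}
Every nonsingular continuous solution can be approximated on $X$ by sections $s$ of degree $\kappa$ with the following property. For $\theta_0$ close to $1$, there are sections $u_i$ of degree $\kappa-a_i$ such that $s$ and the $u_i$ are holomorphic in a neighborhood of $Z_0$ in $\PB^m(\C)$, and
\[
P(z,s)=0,\qquad \partial_yP(z,s)\,u_i=\ee_i,\qquad s(z)\notin\Delta_z\qquad\text{for }z\in\hat Z_0.
\]
\end{lemma}

\begin{proof}
Sections of degree $k$ off $\{Q=0\}$ correspond to functions of parity $(-1)^k$ on the complex quadric $\{Q=1\}$, on which we now work. Approximate the given solution on $\tilde X$ by some $s_1\in A_\kappa^N$, and put $H=\partial_yP(z,s_1)$. Let $p$ be a small $N$-tuple of real forms of degree $\kappa$. The implicit function theorem gives a unique small $\tau(z)\in\C^r$ such that
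\[
s_p=s_1+p+H^{\mathsf T}\tau
\]
satisfies $P(z,s_p)=0$. The map $s_p$ is holomorphic near $\tilde X$ and close to the given solution. By uniqueness, it has the right parity and commutes with conjugation.

If $z\in\tilde X$ and $s_p(z)\in\Delta_z$, then $p(z)$ lies in
\[
(\Delta_z\cap\R^N)-s_1(z)+H(z)^{\mathsf T}\R^r.
\]
By \eqref{delta}, this set has codimension greater than $n$ in $\R^N$. The evaluation $p\mapsto p(z)$ is onto and $\dim\tilde X=n$. So the tuples $p$ for which this happens at some $z$ lie in a semialgebraic set with empty interior. Choose $p$ outside it and let $s=s_p$. Then $s(z)\notin\Delta_z$ also near $\tilde X$. Finally, let the $u_i$ be the columns of $G^{\mathsf T}(GG^{\mathsf T})^{-1}$, where $G=\partial_yP(z,s)$.
\end{proof}

We will use the following case of Michael's selection theorem \cite[Thm.~1.2]{Mi}. Let $E$ be locally compact, separable and metrizable, and let $Z$ be compact and metrizable of dimension at most $2n$. Let $E\to Z$ be a map that, locally on $E$, is a projection $U\times\R^k\to U$ with $U$ open in $Z$. If all its fibers are nonempty and $(2n-1)$-connected, then every continuous section over a closed, possibly empty, subset extends to $Z$.

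\begin{lemma}\label{lem-fam}
Let $s$ and $\theta_0$ be as in Lemma~\ref{lem-hol}, and put $v_{\beta_*}=s$. There exist sections over $Z_1$, namely $v_\beta$ of degree $\kappa$ for $\beta\neq\beta_*$, and $u_{i\gamma}$ of degree $\kappa-a_i$ for $|\gamma|=e(d_i-1)$, such that $\phi=\sum v_\beta t^\beta$ has the following properties for every multi-index $\gamma'$:
\begin{conditions}
\item The coefficients of $t^{\gamma'}$ in $P[\phi]$ vanish on $Z_{J(\gamma')}$.
\item The coefficients of $t^{\gamma'}$ in $P'[\phi]u_{i\gamma}-t^\gamma\ee_i$ vanish on $Z_1\cap Z_{J(\gamma')}$.
\end{conditions}
\end{lemma}

These coefficients are defined on the indicated sets, since $s$ and the $c_{i\alpha}$ with $|\alpha|<d_i$ occur in them only when $\gamma'_0>0$.

\begin{proof}
Consider the pairs $(z,\phi)$, where $z$ lies over $Z_0\cap Z_1$, the map $\phi\in\A_{s(z)}$ is free, and $P[\phi]=0$. Take them modulo conjugation and modulo $(z,\phi)\sim(\lambda z,\lambda^\kappa\phi)$. Conjugation acts freely on $Z_1$. By the implicit function theorem and Lemma~\ref{lem-conn}, Michael's theorem applies to the projection of this space onto the quotient of $Z_0\cap Z_1$. It gives the $v_\beta$ over $Z_0\cap Z_1$.

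A second application extends $\psi=\phi|_{t_0=0}$ to $Z_1$, keeping it free with $F[\psi]=0$. Extend the remaining $v_\beta$, $\beta\neq\beta_*$, to $Z_1$ by Tietze's theorem. This proves (a).

The conditions in (b) are affine in $u_{i\gamma}$. They can be satisfied near each point of $Z_0\cap Z_1$ because $\phi$ is free there, and near each point of $Z_1\setminus Z_0$ because $\psi$ is free. A partition of unity on the quotient of $Z_1$ by conjugation combines these local solutions.
\end{proof}

\section{Algebraic solutions}\label{sec:3}

We first construct the forms whose powers will replace the variables $t_j$. Distances in $\PB^m(\C)$ are given by $\cos\operatorname{dist}(z,p)=|\langle z,p\rangle|$ for unit vectors, where $\langle z,p\rangle=\sum z_i\bar p_i$.

\begin{lemma}\label{lem-W}
For every $\varepsilon>0$, there exist real forms $W_0,\ldots,W_M$ of the same even degree $w$, with $W_0$ a positive multiple of $Q^{w/2}$, such that
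\[
\rho=\max_j|W_j|^{1/w}\qquad\text{and}\qquad \Pi_j=\{z\in V\mid |W_j|=\rho^w\}
\]
have the following properties:
\begin{conditions}
\item $|z|/2\leq\rho(z)\leq2|z|$ on $\hat V$, and $\Pi_j\subset Z_j$ for all $j$.
\item For $j\geq1$, the set $\Pi_j$ is a finite disjoint union of compact sets of diameter less than $\varepsilon$.
\end{conditions}
\end{lemma}

\begin{proof}
Fix $\theta\in(\theta_0,\theta_1)$ and let $K=V\cap\{h\leq\theta\}$. Ostrand's theorem \cite[Thm.~1]{Os} says that, in a metric space of dimension at most $2n$, any open cover is refined by $M$ discrete families of open sets, any $2n+1$ of which cover the space. Apply it to the quotient of $K$ by conjugation. We obtain conjugation invariant compact sets $K_1,\ldots,K_M\subset K$, each a finite disjoint union of compact sets of diameter less than $\varepsilon$, such that every point of $K$ lies in at least $n+1$ of them. For small $\eta>0$, the closed $\eta$-neighborhood $K_j^\eta$ of $K_j$ in $V$ is again such a union and lies in $Z_1$.

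Choose $\lambda$ and $\mu$ with
\[
\max(1/2,\cos\eta)<\lambda<\mu^{n+1}<1.
\]
Since $K$ has no real points, we may take $\mu$ so close to $1$ that, for unit vectors $z,p$ over $K$ with $|\langle z,p\rangle|\geq\mu$, the ratio $|\langle z,\bar p\rangle|/|\langle z,p\rangle|$ is bounded by a constant less than $1$. Choose nonempty finite sets $\Lambda_j$ of unit vectors over $K_j$ such that each unit vector $z$ over $K_j$ satisfies $|\langle z,p\rangle|\geq\mu$ for some $p\in\Lambda_j$. Put
\[
W_0=(\lambda^2Q/\theta)^{w/2},\qquad
W_j=\sum_{p\in\Lambda_j}\bigl(\zeta_{jp}\langle z,p\rangle^w+\bar\zeta_{jp}\langle z,\bar p\rangle^w\bigr),
\]
where the $\zeta_{jp}$ are independent and uniformly distributed in the unit disc.

Let $w$ be large. For a fixed point of $K_j$, conditioning on all coefficients but one shows that $|W_j|\leq2\lambda^w$ has probability $O((\lambda/\mu)^{2w})$. So, at a fixed point of $K$, the event $\max_{j\geq1}|W_j|\leq2\lambda^w$ has probability $O((\lambda/\mu)^{2w(n+1)})$.

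The functions $|W_j|/|z|^w$ have Lipschitz constant $O(w)$. A compact semialgebraic set of dimension at most $2n$ has a $\tau$-net with $O(\tau^{-2n})$ points \cite[Ch.~5]{YC}. Hence $\max_{j\geq1}|W_j|\geq\lambda^w$ holds on all of $K$, except with probability
\[
O\bigl(w^{2n}\lambda^{-2nw}(\lambda/\mu)^{2w(n+1)}\bigr)=O\bigl(w^{2n}(\lambda/\mu^{n+1})^{2w}\bigr).
\]
This tends to $0$, so we can fix coefficients for which the inequality holds.

Off $K$ we have $|W_0|>\lambda^w$. Thus $\rho\geq\lambda$ at all unit vectors over $V$, and $\Pi_0\subset\{h\geq\theta\}$. Off $K_j^\eta$ we have $|W_j|=O(\cos^w\eta)$, which is less than $\lambda^w$. Thus $\Pi_j\subset K_j^\eta$ for $j\geq1$. The upper bound for $\rho$ is clear for large $w$.
\end{proof}

\begin{lemma}\label{lem-approx}
Let $\delta>0$, and let $f$ be a section of degree $k$. Assume that one of the following conditions holds:
\begin{conditions}
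\item $j=0$, and $f$ is holomorphic near $Z_0$ in $\PB^m(\C)$.
\item $j\geq1$, $f$ is defined over $Z_1$, and the number $\varepsilon$ in Lemma~\ref{lem-W} is small enough in terms of $f$ and $\delta$.
\end{conditions}
Then some homogeneous $\tilde f\in\R[z,W_j^{-1}]$ of degree $k$ satisfies $|f-\tilde f|\leq\delta$ on $\Pi_j$.
\end{lemma}

\begin{proof}
In case (b), uniform continuity shows that on each small piece of $\Pi_j$ the section $f$ is within $\delta/2$ of $f(p)\langle z,p\rangle^k$, where $p$ is a unit vector over that piece. So in both cases it suffices to approximate a homogeneous function that is holomorphic near $\hat\Pi_j$.

The set $\{z\in\hat V\mid W_j=1,\ |W_i|\leq1\text{ for all }i\}$ is compact and polynomially convex. On it, the Oka--Weil theorem provides polynomial approximations. By averaging over the $w$th roots of unity, we may assume that all their monomials have degree congruent to $k$ modulo $w$. Homogenize with powers of $W_j$, and take the real parts of the coefficients.
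\end{proof}

Let $S=\bigoplus S_k$ be the real homogeneous coordinate ring of $V$. Suppose that $\Sigma$ is a finite family of forms of positive degree generating $S$. For $f\in S_k$, define $\|f\|$ as the minimum of $\sum|c_\mu|$ over all expressions $f=\sum c_\mu\mu$, where $c_\mu\in\R$ and the $\mu$ are monomials of degree $k$ in the members of $\Sigma$. Then $\|fg\|\leq\|f\|\|g\|$ and $\|\mu\|\leq1$. For tuples we add the norms of the components.

For $J\subset\{0,\ldots,M\}$, write $W_J=\prod_{j\in J}W_j$ and $\Pi_J=\bigcap_{j\in J}\Pi_j$, with $\Pi_\varnothing=V$.

\begin{lemma}\label{lem-norm}
Consider finitely many triples $(f,J,c)$, where $f\in\R[z,W_J^{-1}]$ is homogeneous, $c>0$, and $|f|<c\rho^{\deg f}$ on $\Pi_J$. There exist an integer $b\geq1$ and a family $\Sigma$ containing $W_0,\ldots,W_M$ such that:
\begin{conditions}
\item $|g|\leq\|g\|\rho^k$ on $V$ for all $g\in S_k$.
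\item For each triple, $fW_J^b$ is a form and $\|fW_J^b\|\leq c$.
\item $\|\xi^L\|\to0$ as $L\to\infty$, for each $\xi\in\Sigma$ other than the $W_j$.
\end{conditions}
\end{lemma}

\begin{proof}
The continuous function $|W_J|/\rho^{w|J|}$ on $V$ equals $1$ on $\Pi_J$ and is less than $1$ elsewhere. Hence, for large $b$, each $\xi=fW_J^b/c$ is a form with $|\xi|<\rho^{\deg\xi}$ on all of $V$. Let $\Sigma$ consist of the $W_j$, those $\xi$ that have positive degree, and $z_0/3,\ldots,z_m/3$. Then (a) and (b) hold.

Extend the norm additively over the degrees to $S\otimes\C$, allowing complex $c_\mu$. This does not change it on real elements. A character of the completion is the evaluation at a point of $\hat V\cup\{0\}$ where all $|W_j|\leq1$, that is, where $\rho\leq1$. At all such points $|\xi|<1$. The spectral radius formula gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
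Fix $s$, $u_i$, $v_\beta$ and $u_{i\gamma}$ as in Lemmas~\ref{lem-hol} and~\ref{lem-fam}. It suffices to approximate $s$. Let $\delta>0$ be small. The letter $C$ stands for constants that depend only on the system and on these fixed sections. In particular, they do not depend on $\delta$ or on any choice made below.

\medskip\noindent\emph{Step 1: an approximate solution.}
Choose the $W_j$ by Lemma~\ref{lem-W}, with $\varepsilon$ so small that Lemma~\ref{lem-approx} gives the following approximations within $\delta$:
\begin{itemize}
\item $\tilde v_{\beta_*}$ and $\tilde u_i$, of $s$ and $u_i$, on $\Pi_0$;
\item $\tilde v_\beta$, of $v_\beta$, on $\Pi_j$ for one chosen $j\geq1$ with $\beta_j>0$, whenever $\beta\neq\beta_*$;
\item $\tilde u_{i\gamma j}$, of $u_{i\gamma}$, on $\Pi_j$, for each $j\geq1$.
\end{itemize}
Put $\tilde\phi=\sum\tilde v_\beta t^\beta$. Let us say that $f$ is $O_J(c)$ if its components are homogeneous elements of $\R[z,W_J^{-1}]$ bounded by $Cc$ on $\Pi_J$. Since $\Pi_J\subset Z_J$, Lemmas~\ref{lem-hol} and~\ref{lem-fam} imply:
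\begin{enumerate}[label=(\roman*)]
\item $\tilde v_\beta$ is $O_{J(\beta)}(1)$, $\tilde u_{i\gamma j}$ is $O_{\{j\}}(1)$, and $\tilde u_i$ is $O_{\{0\}}(1)$. The coefficient $c_{i\alpha}$ is $O_\varnothing(1)$ if $|\alpha|=d_i$, and $O_{\{0\}}(1)$ otherwise.
\item The coefficients of $t^{\gamma'}$ in $P[\tilde\phi]$ are $O_{J(\gamma')}(\delta)$.
\item The coefficients of $t^{\gamma'}$ in $P'[\tilde\phi]\tilde u_{i\gamma j}-t^\gamma\ee_i$ are $O_{J(\gamma')\cup\{j\}}(\delta)$.
\item The coefficients of $t^{\gamma'}$ in $P'[\tilde\phi]\tilde u_i-t_0^{e(d_i-1)}\ee_i$ are $O_{\{0\}}(\delta)$ if $J(\gamma')=\{0\}$, and $O_{J(\gamma')\cup\{0\}}(1)$ otherwise.
\end{enumerate}
The degrees of all these elements lie in a fixed finite set, and $\rho$ is within a factor $2$ of $|z|$. So Lemma~\ref{lem-norm} provides $b$ and $\Sigma$ such that each element listed as $O_J(c)$ has norm at most $Cc$ after multiplication by $W_J^b$. Choose $L$ with $\|\xi^L\|\leq\delta$ for all $\xi\in\Sigma$ other than the $W_j$.

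Now let $l\geq2b$ be large, and put $k=elw+\kappa$ and $k_i=eld_iw+a_i$. Consider the polynomial map
\[
\Phi\colon S_k^N\to\bigoplus_iS_{k_i},\qquad \Phi(Y)=\bigl(\mathcal P_i(z,W_0^{el},Y)\bigr)_i,
\]
and the point $Y^0=\tilde\phi(W_0^l,\ldots,W_M^l)\in S_k^N$. By (i) and (ii),
\begin{equation}\label{start}
\|Y^0\|\leq C,\qquad\|\Phi(Y^0)\|\leq C\delta.
\end{equation}
Let $D$ be the derivative of $\Phi$ at $Y^0$. By (i), the coefficients $c_{i\alpha}W_0^{el(d_i-|\alpha|)}$ of $\Phi$ have norm at most $C$. Hence, if $\|Y-Y^0\|\leq1$ and $\|U\|\leq1$, then
\begin{equation}\label{taylor}
\|\Phi(Y+U)-\Phi(Y)-DU\|\leq C\bigl(\|Y-Y^0\|+\|U\|\bigr)\|U\|.
\end{equation}

\medskip\noindent\emph{Step 2: the linearized equation.}
We claim that, for large $l$, each $g\in\bigoplus S_{k_i}$ admits $U\in S_k^N$ with
\begin{equation}\label{inverse}
\|U\|\leq C\|g\|,\qquad\|DU-g\|\leq C\delta\|g\|.
\end{equation}
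By the definition of the norm, it suffices to find $U$ with $\|U\|\leq C$ and $\|DU-\mu\ee_i\|\leq C\delta$ for each monomial $\mu$ of degree $k_i$ in the members of $\Sigma$. Divisibility below refers to formal monomials.

If $\mu$ is divisible by some $\xi^L$, then $\|\mu\|\leq\delta$ and we take $U=0$. Otherwise, the sum of the exponents of the $W_j$ in $\mu$ differs from $eld_i$ by a quantity bounded independently of $l$. There are two cases.

Suppose first that $W_j^b$ divides $\mu$ for some $j\geq1$. Let $n_0,\ldots,n_M$ be the exponents of $W_0,\ldots,W_M$ in $\mu/W_j^b$. For large $l$,
\[
\sum_{a=0}^M\lfloor n_a/l\rfloor\geq ed_i-(M+1)=e(d_i-1).
\]
So $\mu=W^{l\gamma}\mu'$, where $|\gamma|=e(d_i-1)$ and $W_j^b$ divides $\mu'$. Put $U=\mu'\tilde u_{i\gamma j}$. Then $U\in S_k^N$ and $\|U\|\leq C$. Moreover,
\[
DU-\mu\ee_i=\mu'\cdot\bigl(P'[\tilde\phi]\tilde u_{i\gamma j}-t^\gamma\ee_i\bigr)\Big|_{t=W^l}.
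\]
Each $\mu'W^{l\gamma'}$ is divisible by $W_{J(\gamma')\cup\{j\}}^b$. By (iii), the right-hand side has norm at most $C\delta$. We have now treated all monomials divisible by some $W_j^b$ with $j\geq1$.

In the remaining case $\mu=W_0^{le(d_i-1)}\mu'$, and $W_0^b$ divides $\mu'$ for large $l$. Put $U_1=\mu'\tilde u_i$, so that $\|U_1\|\leq C$. By (iv) and the inequality $l\geq2b$,
\[
DU_1-\mu\ee_i=g_0+\sum_{j=1}^MW_j^bg_j,\qquad\|g_0\|\leq C\delta,\quad\|g_j\|\leq C.
\]
Expanding the $g_j$ into monomials and using the cases already treated, we find $U_2$ with $\|U_2\|\leq C$ and $\|DU_2-\sum_{j\geq1} W_j^bg_j\|\leq C\delta$. Then $U=U_1-U_2$ is as required. This proves \eqref{inverse}.

\medskip\noindent\emph{Step 3: an exact solution.}
Define $Y^{\nu+1}=Y^\nu-U^\nu$, where $U^\nu$ is given by \eqref{inverse} for $g=\Phi(Y^\nu)$. As long as $\|Y^\nu-Y^0\|\leq\sqrt\delta$ and $\|\Phi(Y^\nu)\|\leq\|\Phi(Y^0)\|$, the estimates \eqref{start}--\eqref{inverse} give
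\[
\|U^\nu\|\leq C\|\Phi(Y^\nu)\|,\qquad\|\Phi(Y^{\nu+1})\|\leq C\sqrt\delta\,\|\Phi(Y^\nu)\|.
\]
If $\delta$ is small, both conditions persist by induction. The sequence then converges in the finite-dimensional space $S_k^N$ to some $Y$ with $\Phi(Y)=0$ and $\|Y-Y^0\|\leq C\delta$. Thus $y=Y/W_0^{el}$ is a solution belonging to $A_\kappa^N$.

The set $X$ is disjoint from $Z_1$. So on $X$ we have $|W_j|<|W_0|=\rho^w$ for $j\geq1$. Lemma~\ref{lem-norm}(a) gives $|y-Y^0/W_0^{el}|\leq C\delta$ on $X$. Finally,
\[
\frac{Y^0}{W_0^{el}}-\tilde v_{\beta_*}=\sum_{\beta\neq\beta_*}\frac{\tilde v_\beta W^{b\beta}}{W_0^{eb}}\left(\frac{W^\beta}{W_0^e}\right)^{l-b}
\]
tends to $0$ uniformly on $X$ as $l\to\infty$. Hence $|y-s|\leq C\delta$ on $X$ for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-poly} and Corollary~\ref{cor-maps}]
By Schm\"udgen's theorem \cite{Sm}, every strictly positive polynomial function on a compact algebraic set is a sum of squares of polynomial functions. Write $c^2-|x|^2=|g(x)|^2$ on $X$, with $c$ large and $g$ a polynomial map. Replacing $X$ by its image under $x\mapsto(x,g(x))/c$, we may assume that $X\subset\SB^{m-1}$.

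Then $X$ is Zariski closed in $\PB^m(\R)$, and $Q=2z_0^2$ on $V$. Consequently, the restrictions to $X$ of the elements of $A_0$ are precisely the polynomial functions. Theorem~\ref{th-poly} now follows from Theorem~\ref{th-main} with $\kappa=0$ and all $a_i=0$.

Corollary~\ref{cor-maps}(a) is the case of constant coefficients. For (b), choose a real $y^0$ with $F(y^0)=1$. If $f$ is strictly positive, then $f^{1/d}y^0$ is a continuous solution of $F(y)=f$, and it is nonsingular by Euler's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-proj}]
Since $Y$ is a compact manifold, (a) implies (b). Clearly (b) implies (c). Assume (c). Then the line bundle in question is isomorphic to the pullback of the tautological bundle by a regular map $g\colon X\to\PB^q(\R)$; see \cite[Ch.~12]{BCR}.

Embed $X$ in a sphere as in the previous proof, and embed the graph of $g$ in some $\PB^m(\R)$ by the Segre map. In this way $X$ becomes Zariski closed in $\PB^m(\R)$, and the tautological bundle restricts to the given one. So $f$ is induced by a continuous odd map $s\colon\tilde X\to\R^N\setminus\{0\}$. This is a nonsingular solution of the equations $F_1=\cdots=F_r=0$ of $Y$.

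Any nontrivial combination $G$ of forms $F_i$ of one degree can be taken as one of these equations. The cone $\{\nabla G=0\}$ then meets the common zero set of the other $r-1$ equations only at $0$. Hence the rank is at least $N-r+1\geq B$. Theorem~\ref{th-main}, with $\kappa=1$ and $a_i=d_i$, approximates $s$ by solutions in $A_1^N$. These define regular maps $X\to Y$ close to $f$.
\end{proof}

For Corollary~\ref{cor-rat} we need a Positivstellensatz of the kind considered in \cite{FHMM}. We include a proof.

\begin{lemma}\label{lem-sos}
On a nonsingular real algebraic set $X$, every strictly positive continuous rational function $f$ is a sum of squares of continuous rational functions.
\end{lemma}

\begin{proof}
Let $\omega$ be a point of the real spectrum of the ring of continuous rational functions, with support $\mathfrak p$. The polynomials in $\mathfrak p$ form the ideal of an irreducible algebraic set $Z\subset X$. The restriction of $f$ to $Z$ is rational \cite[Prop.~8]{KN}. So there are polynomials $p,q$, with $q\notin\mathfrak p$, such that $qf-p$ vanishes on $Z$.

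Let $\sigma$ be a polynomial with zero set $Z$. By \cite[Prop.~2.6.4]{BCR}, for large $k$ the function $(qf-p)^k/\sigma$, extended by $0$ on $Z$, is continuous rational. Since $\sigma\in\mathfrak p$, we get $qf-p\in\mathfrak p$. The polynomial $pq$ is nonnegative on $Z$, hence a sum of squares in $\R(Z)$, hence nonnegative at $\omega$. As $f$ is a unit, it is positive at $\omega$.

The formal Positivstellensatz \cite[Sect.~4.4]{BCR} now gives $f\sigma_1=1+\sigma_2$, where $\sigma_1$ and $\sigma_2$ are sums of squares. Then $\sigma_1$ has no zeros, and $f=\sigma_1(1+\sigma_2)/\sigma_1^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rat}]
Realize $X$ as an algebraic set, and let $c\colon X\to\R^q$ be the vector of coefficients of the terms of lower degree. In case (a), apply Theorem~\ref{th-poly} on the graph of $c$.

In case (b), consider the system on $X\times\R^q$ in which $c$ is replaced by the variable $u\in\R^q$. By the implicit function theorem, $s$ extends to a nonsingular continuous solution on a neighborhood of the graph of $c$. Choose $\varepsilon>0$ and a polynomial map $\tilde c$ such that $|c-\tilde c|<\varepsilon$ and this neighborhood contains $\{|u-\tilde c(x)|\leq\varepsilon\}$. Lemma~\ref{lem-sos} gives a continuous rational map $g$ with $\varepsilon^2-|c-\tilde c|^2=|g|^2$.

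Let $X'$ be the Zariski closure of the graph of $(c,g)$ over a Zariski open dense set where $c$ and $g$ are regular. It has dimension $n$. It contains the whole graph, because that open set is dense in $X$. It lies in the compact set
\[
\{(x,u,v)\mid x\in X,\ |u-\tilde c(x)|^2+|v|^2=\varepsilon^2\}.
\]
So the extended solution is defined on all of $X'$, and Theorem~\ref{th-poly} approximates it there by polynomial solutions. Composing these with $x\mapsto(x,c(x),g(x))$ gives continuous rational solutions that approximate $s$.
\end{proof}

\end{document}
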